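\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\gen}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Product sets in torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an integer $q\geq 3$. We prove that
$$|A^2|\geq \paren{4-\frac2q}|A|-(2q-1)$$
whenever $A$ is a sufficiently large finite subset of a torsion-free group which cannot be covered by fewer than $q$ cosets of cyclic subgroups. Both constants are optimal. This carries planar theorems of Freiman and Stanchescu over to all torsion-free groups. The case $q=3$ confirms, for large sets, a covering statement suggested by B\"or\"oczky, P\'alfy and Serra on the basis of a conjecture of Freiman.
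\end{abstract}

\section{Introduction}

For finite non-empty subsets $A,B$ of a group, write $AB=\{ab:a\in A,\ b\in B\}$ and $A^2=AA$. If the group is torsion-free, then a theorem of Kemperman~\cite{K56} says that
\begin{equation}\label{eqn:kemp}
|AB|\geq |A|+|B|-1,
\end{equation}
and one would like to describe the sets which come near this minimum. In $\ZZ^2$, there is a precise answer for every doubling constant below $4$: if $A$ is large in terms of $q$ and cannot be covered by fewer than $q$ parallel lines, then
$$|A+A|\geq \paren{4-\frac2q}|A|-(2q-1).$$
This is due to Freiman~\cite{F73} for $q\leq 3$ and to Stanchescu~\cite{S98} in general (see also~\cite{GS10}). Equality holds for a $q\times m$ grid.

Much less is known without commutativity. Freiman conjectured that his $3k-4$ theorem, which describes sets of integers with $|A+A|\leq 3|A|-4$, extends to torsion-free groups (see~\cite{BPS12}). This has been proved in ordered groups~\cite{FHLM14}, where sets slightly above that threshold have also been studied~\cite{FHLMPS17}, and under extra hypotheses in right-ordered groups (see~\cite{MN26}). For arbitrary torsion-free groups, B\"or\"oczky, P\'alfy and Serra~\cite{BPS12} obtained a precise description when $|A^2|\leq 2|A|+c|A|^{1/6}$. The theorem of Breuillard, Green and Tao~\cite{BGT12} applies to every doubling constant, but it yields only an unspecified number of cosets of a nilpotent subgroup.

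Our concern is with doubling between $3$ and $4$. B\"or\"oczky, P\'alfy and Serra found noncommutative sets in the Klein bottle group with $|A^2|=\frac{10}{3}|A|-\frac{13}{3}$ and remarked that it is not understood what to expect from $10/3$ onwards. Below this value, they pointed to a conjecture of Freiman according to which $A$ should consist of two progressions. Call a coset of a cyclic subgroup a \emph{line}. A left coset of a subgroup is a right coset of a conjugate, so the side does not matter. As a covering statement, the prediction is then the following.

\begin{conj}[see~\cite{BPS12}]\label{conj:main}
A finite subset $A$ of a torsion-free group with $|A^2|<\frac{10}{3}|A|-5$ can be covered by two lines.
\end{conj}

We prove this for large sets and find the corresponding threshold for every larger number of lines.

\begin{thm}\label{thm:main}
For every $q\geq 3$, there is a $k_0$ such that the following holds. If $A$ is a finite subset of a torsion-free group with $|A|\geq k_0$ which cannot be covered by fewer than $q$ lines, then
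$$|A^2|\geq \paren{4-\frac2q}|A|-(2q-1).$$
\end{thm}

In particular, for each $3\leq K<4$, large sets with $|A^2|\leq K|A|$ are covered by $\lfloor 2/(4-K)\rfloor$ lines, and grids show that no smaller number will do. Sets in this range need not generate anything like an abelian group. For instance, $\{z,z^2,\ldots,z^k,g\}$ has doubling $11/3+o(1)$ in the Baumslag--Solitar group $\gen{g,z\mid gz^2g^{-1}=z^3}$.

The plan of the proof comes from the work of Conlon and Lim~\cite{CL21} on difference sets in $\RR^d$. They place almost all of the set on long parallel lines, estimate sumsets by compression, and show that either there is a linear gain, which absorbs the exceptional points, or the lines have a rigid shape. The exact constant then has to be computed only in the rigid case. Their dichotomy rests on supporting hyperplanes, which have no counterpart in a general group. We obtain ours from a study of weighted sets in a quotient group. The first task, carried out in the next section, is to find the lines.

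\section{A noncommutative version of a theorem of Freiman}

Freiman~\cite{F73} showed that a planar set whose doubling is bounded away from $4$ lies on boundedly many parallel lines. This section is devoted to the following extension.

\begin{thm}\label{thm:cover}
For every $\epsilon>0$, there is an $R$ such that if $A$ is a finite subset of a torsion-free group with $|A^2|\leq(4-\epsilon)|A|$, then, for some cyclic subgroup $Z$, the set $A$ meets at most $R$ left cosets and at most $R$ right cosets of $Z$.
\end{thm}

We need three known results. In the first, which is~\cite[Corollary 1.7]{BGT12}, the finite normal subgroup of the original statement is trivial, and the bounds on rank and step give the bound on the Hirsch length. The second is a weak form of~\cite[Lemma 3.2]{M19} and the third is~\cite[Theorem 1.3]{GS10}.

\begin{lem}[Breuillard--Green--Tao~\cite{BGT12}]\label{lem:bgt}
There is a constant $C_0$ such that every finite subset $A$ of a torsion-free group with $|A^2|\leq 4|A|$ is covered by $C_0$ right cosets of a finitely generated nilpotent subgroup of Hirsch length at most $C_0$.
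\end{lem}

\begin{lem}[Mudgal~\cite{M19}]\label{lem:mudgal}
Given $c$ and $M$, every sufficiently large finite set $S\subset\ZZ^2$ with $|S+S|\leq c|S|$ contains $M$ collinear points.
\end{lem}

\begin{lem}[Grynkiewicz--Serra~\cite{GS10}]\label{lem:gs}
If the finite sets $P,Q\subset\RR^2$ meet exactly $r_1,r_2\geq 1$ lines in a given direction, then
$$|P+Q|\geq\paren{\frac{|P|}{r_1}+\frac{|Q|}{r_2}-1}(r_1+r_2-1).$$
\end{lem}

A compression transfers this inequality to other groups.

\begin{lem}\label{lem:compress}
Let $\phi$ be a homomorphism from a torsion-free group to $\ZZ$ and let $P,Q$ be finite non-empty subsets of the group. Then
$$|PQ|\geq\paren{\frac{|P|}{r_1}+\frac{|Q|}{r_2}-1}(r_1+r_2-1),$$
both when $r_1=|\phi(P)|$, $r_2=|\phi(Q)|$ and when $r_1,r_2$ are the sizes of the largest fibres of $\phi$ on $P,Q$.
\end{lem}

\begin{proof}
Let $P_j=P\cap\phi^{-1}(j)$ and $P'=\{(j,i)\in\ZZ^2:0\leq i<|P_j|\}$, and define $Q_j$ and $Q'$ in the same way. A non-empty column of $P'+Q'$, say above $j$, has $|P_{j_1}|+|Q_{j_2}|-1$ points for some non-empty fibres with $j_1+j_2=j$. By~\eqref{eqn:kemp}, $PQ$ has at least this many points in $\phi^{-1}(j)$. Hence, $|PQ|\geq|P'+Q'|$. Now apply Lemma~\ref{lem:gs} with vertical or horizontal lines.
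\end{proof}

We also record a simple consequence of~\eqref{eqn:kemp}. If $A$ meets $r$ left cosets of a subgroup $N$ and $B$ lies in a right coset of $N$, then the products of the $r$ parts of $A$ with $B$ are disjoint, so
\begin{equation}\label{eqn:cosets}
|AB|\geq|A|+r(|B|-1)\geq r|B|.
\end{equation}
The same holds with left and right exchanged.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We may assume that $k=|A|$ is large. For a subgroup $N$, let $\alpha(N)$ and $\beta(N)$ be the largest numbers of points of $A$ in a left and in a right coset of $N$, respectively. By~\eqref{eqn:cosets}, $A$ meets at most $4k/\beta(N)$ left cosets and at most $4k/\alpha(N)$ right cosets. In particular, $\alpha(N)$ and $\beta(N)$ agree up to a factor of $4$, and it suffices to find a cyclic subgroup for which one of them is $\Omega_\epsilon(k)$.

Put $M=\lceil 8/\epsilon\rceil$. We claim that if $N$ is finitely generated, nilpotent and not cyclic, with $\max(\alpha(N),\beta(N))\geq\eta k$, and $k$ is large in terms of $\eta$ and $\epsilon$, then some non-zero homomorphism $N\to\ZZ$ has a kernel $N'$ with $\max(\alpha(N'),\beta(N'))\geq\eta k/M$. Since $N'$ has smaller Hirsch length, the theorem follows by applying this at most $C_0$ times to the subgroup from Lemma~\ref{lem:bgt}.

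Replacing $A$ by $A^{-1}$ if necessary, assume that $\beta(N)\geq\alpha(N)$. Translate a largest part of $A$ in a right coset of $N$ to a set $Q\subset N$, and translate the parts of $A$ in left cosets to sets $P_1,\ldots,P_r\subset N$, with $P_1$ the largest. Then
$$|A^2|\geq\sum_i|P_iQ|,\qquad |Q|/4\leq|P_1|\leq|Q|.$$

We first find a non-zero $\phi:N\to\ZZ$ which is constant on $M$ points of $Q$. There is a surjection $\pi:N\to\ZZ^2$, since otherwise the commutator subgroup of the nilpotent group $N$ would be finite, hence trivial, and $N$ would be cyclic. If $\pi$ is constant on $M$ points of $Q$, a coordinate of $\pi$ will do. Otherwise, $|\pi(Q)|\geq\eta k/M$. As $|P_1Q|\leq 4k$, the fibres of $\pi$ on $P_1$ then have at most $4M/\eta$ points, so $|\pi(P_1)|=\Omega_{\eta,\epsilon}(k)$. Pl\"unnecke's inequality gives
$$|\pi(Q)+\pi(Q)|\leq\frac{|\pi(P_1)+\pi(Q)|^2}{|\pi(P_1)|}=O_{\eta,\epsilon}(k).$$
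By Lemma~\ref{lem:mudgal}, $\pi(Q)$ has $M$ collinear points, and we compose $\pi$ with a non-zero integer functional which is constant on them.

Let $r_2\geq M$ be the size of the largest fibre of $\phi$ on $Q$. If $r_2\geq|Q|/M$, the claim holds. If not, then Lemma~\ref{lem:compress} and the Cauchy--Schwarz inequality show that
$$|P_iQ|\geq(1-1/M)^2\paren{\sqrt{|P_i|}+\sqrt{|Q|}}^2\geq 4(1-1/M)^2|P_i|$$
for every $i$. Summing gives $|A^2|>(4-\epsilon)k$, a contradiction.
\end{proof}

\section{Weighted versions of Theorem~\ref{thm:main}}

If the subgroup in Theorem~\ref{thm:cover} were normal, we could pass to the quotient and weight each coset by its number of points. In this section, we study the resulting problem in a group $\Gamma$ which may have torsion.

We use two standard facts. An infinite virtually cyclic group has a unique maximal finite normal subgroup, and the quotient is $\ZZ$ or the infinite dihedral group $D_\infty$~\cite{SW79}. In particular, torsion-free virtually cyclic groups are cyclic. Moreover, a finitely generated group of at most linear growth is virtually cyclic~\cite{WD84}.

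\begin{defn}
A subset of $\Gamma$ is \emph{flat} if it lies in a coset of a finite subgroup. Given finite non-empty sets $X,Y\subset\Gamma$ and weights $f:X\to[0,\infty)$, $g:Y\to[0,\infty)$, let
$$(f\oplus g)(z)=\max\{f(x)+g(y):x\in X,\ y\in Y,\ xy=z\},\qquad \Phi(f,g)=\sum_{z\in XY}(f\oplus g)(z).$$
We write $\|f\|=\sum_x f(x)$, $X_s=\{x\in X:f(x)\geq s\}$ and $Y_t=\{y\in Y:g(y)\geq t\}$.
\end{defn}

Points of weight zero are allowed, and they do affect $\Phi$. Since $f\oplus g\geq s+t$ on $X_sY_t$, the usual layer-cake argument shows that
\begin{equation}\label{eqn:path}
\Phi(f,g)\geq\int_\gamma|X_sY_t|\,(ds+dt)
\end{equation}
for every monotone polygonal path $\gamma$ from $(0,0)$ to $(\max f,\max g)$. Note that $\int|X_s|\,ds=\|f\|$. As in~\eqref{eqn:cosets}, if $S$ is flat and $Y$ cannot be covered by fewer than $r$ flat sets, then
\begin{equation}\label{eqn:flat}
|SY|\geq r|S|,\qquad |YS|\geq r|S|.
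\end{equation}

The next lemma is due to Olson~\cite{O84} and Hamidoune~\cite{H96}. We include the short proof.

\begin{lem}\label{lem:atom}
Let $Y\subset\Gamma$ be finite and non-empty and, for finite non-empty $S\subset\Gamma$, put $\delta(S)=|S|+|Y|-|SY|$.
\begin{enumerate}
\item $\delta$ is invariant under left translation, and $\delta(S\cup S')+\delta(S\cap S')\geq\delta(S)+\delta(S')$ if $S\cap S'\neq\emptyset$.
\item There is a finite subgroup $H$ which maximises $\delta$, while no smaller set does.
\item If $Y$ is not flat, then $|SY|$ and $|YS|$ are at least $|S|+|Y|/2$ for every $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 follows from $(S\cap S')Y\subseteq SY\cap S'Y$. It shows that the union and intersection of two intersecting maximisers are maximisers. Since $\delta\leq|Y|$, there is a smallest maximiser $H$, which we may take to contain $1$. For $h\in H$, the sets $H$ and $h^{-1}H$ intersect and so are equal, which proves 2. If $Y$ is not flat, then $|SY|-|S|\geq|HY|-|H|\geq|HY|/2\geq|Y|/2$. Taking inverses gives the other half of 3.
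\end{proof}

Our first weighted estimate is an analogue of the planar case of Ruzsa's inequality~\cite{R94}.

\begin{lem}\label{lem:three}
If $X$ and $Y$ are not both flat, then $\Phi(f,g)\geq\|f\|+\|g\|+\min(\|f\|,\|g\|)$.
\end{lem}

\begin{proof}
If $X$ is flat, take the path which first increases $s$ and then $t$. By~\eqref{eqn:flat}, it gives $2\|f\|+\|g\|$. The case where $Y$ is flat is symmetric.

Otherwise, let $s^*$ and $t^*$ be maximal such that $X_{s^*}$ and $Y_{t^*}$ are not flat. Put $a=\int_0^{s^*}|X_s|\,ds$, $b=\int_0^{t^*}|Y_t|\,dt$, $a'=\|f\|-a$ and $b'=\|g\|-b$. By Lemma~\ref{lem:atom}, the straight segment from $(0,0)$ to $(s^*,t^*)$ contributes at least
$$a+b+\frac12\int\paren{|Y_t|\,ds+|X_s|\,dt}\geq a+b+\sqrt{ab}$$
to~\eqref{eqn:path}, since the integral equals $s^*b/t^*+t^*a/s^*$ when $s^*t^*\neq0$. Continuing by increasing $s$ and then $t$ contributes at least $2a'+b'$, by~\eqref{eqn:flat}, while the other order contributes at least $a'+2b'$. Finally, $\sqrt{ab}+\max(a',b')\geq\min(\|f\|,\|g\|)$.
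\end{proof}

Next, we describe unweighted sets of doubling less than $2$. DeVos~\cite{D13} has classified the pairs with $|XY|<|X|+|Y|$ in arbitrary groups, and the following lemma is in the spirit of that work. Our assumption on the finite subgroups permits a short direct proof.

\begin{lem}\label{lem:critical}
Suppose that every finite subgroup of $\Gamma$ is cyclic. If $|X^2|<2|X|$, then $\gen{X^{-1}X}$ is virtually cyclic and is normalised by $X$.
\end{lem}

\begin{proof}
Any two of the sets $xX$ with $x\in X$ intersect, as do any two of the sets $Xx$. As Freiman observed, this gives $X^{-1}X=XX^{-1}$, and the second assertion follows.

Take $\delta$ and $H$ from Lemma~\ref{lem:atom}, applied with $Y=X$. Put $\Delta=\delta(H)\geq\delta(X)\geq1$ and $h=|HX|-|X|=|H|-\Delta$.

We first show that $|XH|<|X|+|H|$. Let $S_1,\ldots,S_m$ be the parts of $X$ in the left cosets $x_1H,\ldots,x_mH$ which it meets. Adding these cosets to $X$ one at a time and using part 1 of Lemma~\ref{lem:atom}, we get
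\begin{equation}\label{eqn:sum}
\sum_i\paren{\Delta-\delta(S_i)}\leq\delta(XH)-\delta(X)<\Delta,
\end{equation}
where every summand is non-negative. If $S_iX=x_iHX$, then the $i$th summand is $|H|-|S_i|$.

Suppose instead that $S_iX\neq x_iHX$ and put $S=x_i^{-1}S_i\subset H$. Identify the right cosets of $H$ which meet $X$ with layers of the abelian group $H\times\ZZ$, so that left multiplication by $H$ becomes addition. Kneser's theorem (see~\cite{TV06}) gives $|SX|\geq|S|+|H_1X|-|H_1|$, where $H_1\leq H$ is the stabiliser of $SX$. That is, $\delta(S_i)\leq\delta(H_1)$. As $SX\neq HX$, the subgroup $H_1$ is proper, so $\Delta-\delta(H_1)$ is positive. It is also a multiple of $|H_1|$, and $|H_1|\geq\delta(H_1)$. Hence, $\delta(S_i)\leq\Delta/2$. By~\eqref{eqn:sum}, there is at most one such $i$, and its summand is at least $\Delta-|S_i|=|H|-|S_i|-h$. Therefore,
$$|XH|-|X|=\sum_i(|H|-|S_i|)<\Delta+h=|H|.$$
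Since also $|HX|-|X|<|H|$ and both $|XH|$ and $|HX|$ are multiples of $|H|$, we have $|XH|=|HX|$.

We now show that $HX=XH$. If not, some double coset $E=HxH$ contains a point of $HX\setminus XH$. It consists of $e$ left cosets and also of $e$ right cosets, and each of the former meets each of the latter in $|H|/e$ points. Suppose that $X$ meets $j$ of the right cosets and $j'$ of the left cosets, so that $j\geq1$ and $1\leq j'<e$. Both $HX\setminus XH$ and $XH\setminus HX$ have fewer than $|H|$ points, so
$$j(e-j')\leq e-1,\qquad j'(e-j)\leq e-1,$$
and in particular $j<e$. On the square $1\leq j,j'\leq e-1$, the sum of the two left-hand sides is at least $2e-2$, as one sees at the corners. Thus, $j(e-j')=e-1$. Because $H$ is cyclic, it has a unique subgroup $H_1$ of index $e$, which must equal $H\cap yHy^{-1}$ for every $y\in E$. Left multiplication by $H_1$ therefore preserves each left coset in $E$, so $H_1X$ misses the $(e-1)|H_1|$ points of $E\cap(HX\setminus XH)$. But then $\delta(H_1)\geq\Delta$, contradicting the minimality of $H$.

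Let $T=HX=XH$, so that $T^nX=T^{n+1}$ for $n\geq1$. By~\eqref{eqn:sum}, $\delta(T)\geq1$, so $|T^2|<2|T|$. Both sides are multiples of $|H|$, so $|T^2|\leq2|T|-|H|$, which means that $T$ maximises $\delta$. If $T^n$ is a maximiser, then so is $T^{n+1}$, being the union of the pairwise intersecting maximisers $yT^n$ with $y\in T$. Hence, $|T^n|=|T|+(n-1)(|T|-|H|)$ for all $n\geq 1$. Using $X^{-1}X=XX^{-1}$ and Ruzsa's triangle inequality, we conclude that
$$|(X^{-1}X)^n|=|X^{-n}X^n|\leq|T^{-n}T^n|\leq|T^{2n}|^2/|T^n|\leq4|T^n|=O(n).$$
So $\gen{X^{-1}X}$ has at most linear growth, as required.
\end{proof}

This leads to the dichotomy at the centre of the proof.

\begin{lem}\label{lem:dichotomy}
Suppose that every finite subgroup of $\Gamma$ is cyclic, that $X$ cannot be covered by fewer than $q\geq3$ flat sets and that $\|f\|=1$. Then either $\Phi(f,f)>4-2/q$ or $\gen{X^{-1}X}$ is virtually cyclic.
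\end{lem}

\begin{proof}
Call a level set $X_t$ \emph{critical} if it is not flat and $|X_t^2|<2|X_t|$.

\medskip
\noindent\underline{Case 1: no level set is critical}

\noindent
Let $t^*$ be maximal with $X_{t^*}$ not flat, and put $a=\int_{t^*}^\infty|X_t|\,dt$. Follow the diagonal to $(t^*,t^*)$, then increase $s$ and then $t$. By~\eqref{eqn:path} and~\eqref{eqn:flat},
$$\Phi(f,f)\geq4(1-a)+2a+a=4-a.$$
Alternatively, increase $t$ from the origin and then $s$. We have $|XX_t|\geq q|X_t|$ for $t>t^*$ and, by Lemma~\ref{lem:atom}, $|XX_t|>|X_t|$ for $t\leq t^*$. Hence,
$$\Phi(f,f)\geq2+(q-1)a,$$
with strict inequality if $a<1$. If $a=1$, this bound is at least $4$. If $a<1$, averaging the two bounds with weights $1-1/q$ and $1/q$ gives $\Phi(f,f)>4-2/q$.

\medskip
\noindent\underline{Case 2: some level set is critical}

\noindent
Let $T$ be the largest critical level set, fix $x\in T$ and put $L=\gen{T^{-1}T}$. By Lemma~\ref{lem:critical}, $L$ is virtually cyclic and normalised by $x$. We are done if $X\subset xL$, so let $y$ be a point of $X\setminus xL$ of largest weight $t_0$. For $t\leq t_0$, the set $X_t$ properly contains $T$, so $|X_t^2|\geq2|X_t|$. The set $S=\{f>t_0\}$ satisfies $T\subseteq S\subset xL$, so it is not flat and $S^2$ is disjoint from $yS$. Let $f'$ be the function $f-t_0$ on $S$. Splitting $f\oplus f$ at height $2t_0$ and using Lemma~\ref{lem:three},
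$$\Phi(f,f)\geq2\int_0^{t_0}|X_t^2|\,dt+\Phi(f',f')+\|f'\|\geq4(1-\|f'\|)+3\|f'\|+\|f'\|=4.\qedhere$$
\end{proof}

The rigid case will reduce to $\ZZ$, where Lemma~\ref{lem:compress} is enough, or to $D_\infty$, which we treat now. As usual, the elements of the cyclic subgroup of index two in $D_\infty$ are called rotations and the others reflections.

\begin{lem}\label{lem:dihedral}
Suppose that $X\subset D_\infty$ contains both rotations and reflections and cannot be covered by fewer than $q\geq3$ flat sets. Let $\|f\|=1$ and let $(Y,g)$ be the image of $(X,f)$ under an automorphism. If $\Phi(f,g)\leq4-2/q$, then $X$ consists of $q$ rotations and $q$ reflections, $f$ is constant and $|XY|=4q-2$.
\end{lem}

\begin{proof}
Split a finite non-empty set $S\subset D_\infty$ into its rotations and its reflections. Let $w(S)\in\{1,2\}$ be the number of non-empty parts and $\nu(S)$ the size of the larger part. Multiplying the larger part of one set by each part of another gives
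\begin{equation}\label{eqn:dih}
|ST|\geq|T|+w(T)(\nu(S)-1),
\end{equation}
and the inequality is strict if $w(S)=2$ and $w(T)=1$. The same holds for $|TS|$. Observe that $w(X_t)=w(Y_t)$ and $\nu(X_t)=\nu(Y_t)$. Any rotation and any reflection together form a flat set, so $n=\nu(X)$ is at least $q$.

List the weights of the rotations as $u_1\geq\cdots\geq u_n$ and those of the reflections as $u_1'\geq\cdots\geq u_n'$, padding with zeros. Put $m_i=\max(u_i,u_i')$, $c=\min(u_1,u_1')$ and
$$h_i=\int_0^{m_i}w(X_t)\,dt=m_i+\min(m_i,c)\geq u_i+u_i',$$
so that $\sum_ih_i\geq1$. A \emph{staircase} is a sequence of pairs $(i,j)$ from $(n,n)$ to $(1,1)$ in which each step lowers one coordinate by one. Given a staircase, take the axis-parallel path through $(0,0)$, $(0,m_n)$ and then the points $(m_i,m_j)$ in order. Up to the point $(m_i,m_j)$, we have $\nu(X_s)\geq i$ and $\nu(Y_t)\geq j$. We bound $|X_sY_t|$ by~\eqref{eqn:dih}, taking $T=Y_t$ when $t$ increases and $T=X_s$ when $s$ increases. The path to $(m_n,m_n)$ then contributes $2(n-1)h_n$ beyond $\int(|X_s|\,ds+|Y_t|\,dt)$. A step from $(i,j+1)$ to $(i,j)$ contributes a further $(i-1)(h_j-h_{j+1})$, and symmetrically for the other steps. Summation by parts yields
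\begin{equation}\label{eqn:stair}
\Phi(f,g)\geq2+\sum_{(i,j)}(h_i+h_j)-2\sum_ih_i,
\end{equation}
where the first sum runs over the staircase. By symmetry, a uniformly random staircase has on average $2-1/n$ pairs in each row and in each column. The average of the right-hand side of~\eqref{eqn:stair} is therefore $2+(2-2/n)\sum_ih_i\geq4-2/n$. It follows that $n=q$, that $\sum_ih_i=1$ and that every estimate above is tight along every such path.

If $c<m_1$, then on any such path one coordinate exceeds $c$ while the other is still at most $c$, and there~\eqref{eqn:dih} is strict. So $c=m_1$. As $\sum_ih_i=1$, this gives $u_i=u_i'=m_i$ and $h_i=2m_i$ for all $i$. Comparing staircases which differ in one pair shows that $m_i-m_{i+1}$ does not depend on $i$.

Suppose that this difference is positive, so that $m_1>m_2>m_3\geq0$. Then $X'=X_{m_1}$ and $Y'=Y_{m_1}$ each consist of a rotation and a reflection, while $X''=X_{m_2}$ and $Y''=Y_{m_2}$ have four elements. Consider a staircase ending with $(2,2),(2,1),(1,1)$. Tightness on the last segment gives $|X'Y'|=2$, so $X'=xH$ and $Y'=Hy$ for a single subgroup $H$ of order two. Tightness on the preceding segment shows that $f\oplus g\geq m_1+m_2$ at no more than four points, so $X''Y'=X'Y''$ is a set of size four. Hence, $x^{-1}X''H=HY''y^{-1}$ has the form $H\cup zH$ with $z\notin H$ and $zH=Hz$. This is impossible, since $H$ is its own centraliser in $D_\infty$.

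All the $m_i$ are therefore equal to $1/(2q)$, and $|XY|=q\,\Phi(f,g)=4q-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

One more lemma is needed, to connect weighted sets with product sets. Recall that a group is \emph{locally cyclic} if its finitely generated subgroups are cyclic. A finite subset of a coset of such a group lies on a line.

\begin{lem}\label{lem:transfer}
Let $N$ be a torsion-free group, $V$ a locally cyclic normal subgroup and $P,Q\subset N$ finite non-empty sets. Let $X,Y$ be their images in $N/V$, with weights $f,g$ counting the points in each coset.
\begin{enumerate}
\item Every finite subgroup of $N/V$ is cyclic and has locally cyclic preimage. In particular, if $X$ is covered by $r$ flat sets, then $P$ is covered by $r$ lines.
\item $|PQ|\geq\Phi(f,g)-|XY|$.
\item Unless each of $P,Q$ lies on a line, $|PQ|\geq|P|+|Q|+\min(|P|,|Q|)-|XY|$.
\end{enumerate}
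\end{lem}

\begin{proof}
A finitely generated subgroup of the preimage of a finite subgroup is torsion-free and virtually cyclic, hence cyclic. This gives 1. By~\eqref{eqn:kemp}, $PQ$ has at least $(f\oplus g)(z)-1$ points above each $z\in XY$, which gives 2. Part 3 then follows from Lemma~\ref{lem:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $q\geq3$. Then there is a sequence of sets $A$, in possibly different torsion-free groups, with $k=|A|\to\infty$, none of which can be covered by fewer than $q$ lines, such that
\begin{equation}\label{eqn:hyp}
|A^2|<\paren{4-\frac2q}k-(2q-1).
\end{equation}
Asymptotic notation refers to this sequence, and we pass to subsequences whenever convenient.

Call a subgroup \emph{heavy} if one of its left or right cosets contains $\Omega(k)$ points of $A$. By~\eqref{eqn:cosets}, this holds if and only if $A$ meets $O(1)$ of its left cosets and $O(1)$ of its right cosets. An intersection of $O(1)$ heavy subgroups is therefore heavy. Theorem~\ref{thm:cover} provides a heavy cyclic subgroup $Z=\gen z$.

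\medskip
\noindent\underline{Step 1: removing exceptional points}

\noindent
The sets $A\cap aZ\cap Za$ with $a\in A$ partition $A$ into $O(1)$ cells, and we may assume that each cell has size $\Omega(k)$ or $o(k)$. Let $B$ be the union of the cells of the first kind, so that $|B|=k-o(k)$. The set $B$ does not lie on a line, for otherwise~\eqref{eqn:cosets} would give $|A^2|\geq k+q(|B|-1)\geq4k-o(k)$.

For $a\in B$, the subgroup $Z\cap a^{-1}Za$ is heavy and depends only on the cell of $a$. Hence, $W=\bigcap_{a\in B}(Z\cap a^{-1}Za)$ is heavy and, in particular, non-trivial. Let $C$ be the commensurator of $Z$, that is, the group of all $x$ such that $xz^ix^{-1}=z^j$ for some non-zero $i,j$. It contains $B$, and $\psi(x)=\log|j/i|$ defines a homomorphism $C\to\RR$ which vanishes on $Z$. Let $B_1,\ldots,B_m$ be the fibres of $\psi$ on $B$, in increasing order of $\psi$. Each is a union of cells, so $|B_i|=\Omega(k)$ and $m=O(1)$.

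For $a\in B_i$, the group $aWa^{-1}$ is a subgroup of $Z$ whose index is determined by $\psi(a)$. It is therefore the same for all $a\in B_i$, and it is heavy, because some coset $aW$ with $a\in B_i$ has $\Omega(k)$ points of $A$. Fix $a\in B_i$ and put $P=a^{-1}B_i$ and $Q=B_ia^{-1}$, so that $|PQ|=|B_i^2|$. Then $P$ normalises $W$ and $Q$ normalises $aWa^{-1}$. Since these groups are cyclic, both $P$ and $Q$ normalise the heavy subgroup $W_i=W\cap aWa^{-1}$. We claim that
\begin{equation}\label{eqn:fibre}
|B_i^2|\geq3|B_i|-O(1)\quad\text{unless $B_i$ lies on a line and $\psi(B_i)=0$.}
\end{equation}
If $B_i$ does not lie on a line, this follows from Lemma~\ref{lem:transfer}, applied in the normaliser of $W_i$. Otherwise, $\gen P$ and $\gen Q=a\gen Pa^{-1}$ are cyclic. If they differ, one of $P,Q$ meets two cosets of the group generated by the other, and~\eqref{eqn:cosets} gives $|PQ|\geq3|B_i|-2$. If they agree, then $a$ normalises a cyclic group containing a non-trivial element of $W$, so $\psi(a)=0$.

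\medskip
\noindent\underline{Step 2: finding a normal subgroup}

\noindent
Suppose first that $m\geq2$. The sets $B_1^2,B_1B_2,B_2^2,\ldots,B_m^2$ are disjoint, since $\psi$ separates them. By~\eqref{eqn:kemp},
$$|B^2|\geq4|B|+\paren{|B_1^2|-3|B_1|}+\paren{|B_m^2|-3|B_m|}-O(1).$$
In view of~\eqref{eqn:hyp} and~\eqref{eqn:fibre}, one of $B_1,B_m$ lies on a line and has $\psi=0$. Changing the sign of $\psi$ if necessary, we may assume that it is $B_1$. Then $\psi(B_m)>0$, so
\begin{equation}\label{eqn:first}
|A^2|\geq|B^2|\geq4k-|B_1|-o(k).
\end{equation}
Now let $y$ maximise $\psi$ on $A\cap C$. The set $y(B\setminus B_1)$ is disjoint from $AB_1$, so~\eqref{eqn:cosets} gives
\begin{equation}\label{eqn:second}
|A^2|\geq k+q(|B_1|-1)+|B\setminus B_1|\geq2k+(q-1)|B_1|-o(k).
\end{equation}
If $\psi(y)>\psi(B_m)$, then $yB_m$ is disjoint from $B^2$, and~\eqref{eqn:first} improves by $|B_m|$. Otherwise, we may use $B_m(B\setminus B_1)$ in place of $y(B\setminus B_1)$, and~\eqref{eqn:second} improves by $|B_m|-1$. Averaging with weights $1-1/q$ and $1/q$ gives $|A^2|\geq(4-2/q)k+|B_m|/q-o(k)$, contradicting~\eqref{eqn:hyp}.

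Thus, $m=1$. Fix $a\in B$ and let $P=a^{-1}B$ and $Q=Ba^{-1}$, neither of which lies on a line. Suppose that $P\not\subset\gen Q$, and split $P$ into the non-empty sets $P'=P\cap\gen Q$ and $P''=P\setminus P'$. The products $P'Q$ and $P''Q$ are disjoint, so Lemma~\ref{lem:transfer} gives
$$|B^2|\geq(2|P'|+|Q|)+(2|P''|+|Q|)-O(1)=4k-o(k),$$
a contradiction. In the same way, $Q\subset\gen P$. Hence, $a$ normalises $L=\gen P=\gen Q$. If some $y\in A$ were outside $aL$, then $yB$ would be disjoint from $B^2\subset a^2L$, and~\eqref{eqn:fibre} would again give $|A^2|\geq4k-o(k)$. So $A\subset aL$, which means that $L=\gen{A^{-1}A}$ and that $L$ is normal in $\gen A$.

The subgroup $W_1\cap L$ is heavy and normal in $L$. Its conjugates by powers of $a$ are normal cyclic subgroups of $L$, and they are pairwise commensurable, since $a\in C$. Any finitely many of them therefore generate a virtually cyclic, hence cyclic, group. Together, they generate a heavy locally cyclic subgroup $V\leq L$ which is normal in $\gen A$.

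\medskip
\noindent\underline{Step 3: the rigid case}

\noindent
Let $X$ be the image of $A$ in $\gen A/V$, so that $|X|=O(1)$. After labelling its elements, we may assume that $|X|$ and the pattern of coincidences among products of two elements are constant along the sequence. We may also assume that the proportion of $A$ above each $x\in X$ converges to a limit $f(x)$. Now $\Phi$ depends only on the pattern and the weights, and is continuous in the weights. Lemma~\ref{lem:transfer} and~\eqref{eqn:hyp} therefore give $\Phi(f,f)\leq4-2/q$ in each group of the sequence. By Lemma~\ref{lem:dichotomy}, $L/V$ is virtually cyclic, and it is infinite because $X$ is not flat.

Replace $V$ by the preimage of the maximal finite normal subgroup of $L/V$. It is still heavy, locally cyclic and normal in $\gen A$, and now $L/V$ is $\ZZ$ or $D_\infty$. From here on, let $P=a^{-1}A$ and $Q=aPa^{-1}$, so that $|A^2|=|PQ|$ and $P$ generates $L$. It suffices to find a homomorphism $\phi:L\to\ZZ$ to which Lemma~\ref{lem:compress} applies with $r_1=r_2=r$ for some $q\leq r=O(1)$. Indeed, for large $k$, this gives
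$$|A^2|\geq\paren{4-\frac2r}k-(2r-1)\geq\paren{4-\frac2q}k-(2q-1),$$
contradicting~\eqref{eqn:hyp}. If $L/V\cong\ZZ$, we take the quotient map and $r=|\phi(P)|=|\phi(Q)|$. Here $r\geq q$, as each fibre of $P$ lies on a line.

Suppose then that $L/V\cong D_\infty$. The preimages of two generating subgroups of order two are locally cyclic and generate $L$, so $V$ is central in $L$. Since $L$ is finitely generated and $D_\infty$ is finitely presented, $V$ is finitely generated, hence cyclic. Thus, $L$ is the Klein bottle group $\gen{v_1,v_2\mid v_1^2=v_2^2}$, with $V=\gen{v_1^2}$. Define $\phi$ by $\phi(v_1)=\phi(v_2)=1$. It is injective on $V$, even above rotations and odd above reflections. It also generates $\operatorname{Hom}(L,\ZZ)$, so conjugation by $a$ sends it to $\pm\phi$. The largest fibres of $\phi$ on $P$ and on $Q$ therefore have the same size $r=O(1)$, and it remains to show that $r\geq q$.

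Now let $X,Y$ be the images of $P,Q$ in $D_\infty$, and write $P_x,Q_y$ for the parts above $x,y$. Passing to limiting weights as before, we may apply Lemma~\ref{lem:dihedral}. We find that $X$ has $q$ rotations and $q$ reflections, that $|XY|=4q-2$ and that every $P_x$ and $Q_y$ has $k/(2q)+o(k)$ points. By~\eqref{eqn:kemp}, $PQ$ has at least $k/q-o(k)$ points above each element of $XY$. By~\eqref{eqn:hyp}, it has $k/q+o(k)$ points above each.

Fix a reflection $x'\in X$ and let $x\in X$ be any rotation. As $|XY|<2|Y|$, we have $xy=x'y'$ for some $y,y'\in Y$. If $H$ is the subgroup generated by the reflection $x^{-1}x'$, then $\{x,x'\}=xH$ and $\{y,y'\}=Hy$. So $(P_x\cup P_{x'})(Q_y\cup Q_{y'})$ lies above the two-element set $xHy$. The preimage of $H$ is cyclic and $\phi$ is injective on it. Hence, $S=\phi(P_x\cup P_{x'})$ and $T=\phi(Q_y\cup Q_{y'})$ are sets of $k/q+o(k)$ integers with $|S+T|\leq2k/q+o(k)$.

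The $3k-4$ theorem for distinct summands~\cite{LS95,S96} states that if $|S+T|\leq|S|+|T|+\min(|S|,|T|)-4$, then $S$ lies in an arithmetic progression with at most $|S+T|-|T|+1$ terms. So our set $S$ contains all but $o(k)$ terms of such a progression. As $S$ has elements of both parities, the common difference $d>0$ is odd. The odd elements of $S$ form $\phi(P_{x'})$ and the even ones form $\phi(P_x)$. It follows that $2d$ is the least gap in $\phi(P_{x'})$, so $d$ does not depend on $x$, and that $j+d\in\phi(P_x)$ for all but $o(k)$ of the elements $j\in\phi(P_{x'})$. Some $j$ therefore works for all $q$ rotations $x$ at once. The fibre of $P$ above $j+d$ then has at least $q$ points, completing the proof.
\end{proof}

\section{Concluding remarks}

Equality in Theorem~\ref{thm:main} is not confined to abelian groups. In the Klein bottle group $\gen{u,v\mid vuv^{-1}=u^{-1}}$, if $q$ is odd and $m\geq q$, then the set
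$$A=\{u^iv^j:|i|\leq(q-1)/2,\ 0\leq j<m\}$$
needs $q$ lines and has $|A^2|=(2q-1)(2m-1)$. At the other end of the range, square grids show that no bound on the number of lines is possible at doubling $4$.

Our argument gives no explicit value for $k_0$, because it uses Lemma~\ref{lem:bgt} and passes to a limit. In particular, Conjecture~\ref{conj:main} is proved here only for sufficiently large sets. In the plane, the corresponding threshold is quadratic in $q$~\cite{GS10}, and it would be interesting to know whether this persists in general.

Finally, two refinements are not addressed by Theorem~\ref{thm:main}. We have counted the lines, but have not bounded the lengths of the progressions needed to cover $A$ within them, a question which is already substantial in $\ZZ$. Moreover, while Theorem~\ref{thm:cover} uses a single cyclic subgroup, the optimal number of lines is obtained by allowing the subgroup to vary. We do not know whether it can always be achieved with cosets of one subgroup.

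\end{document}
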